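\documentclass[pra,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Constrained bosons on a rotating ring: exact solution of the one-loop equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-relativistic bosons on a ring with a rotating barrier, interacting through a constraint on the density, and treat the one-loop effective equations without a derivative expansion. We find all self-adjoint boundary conditions that admit a ground state, and show that this state is unique at every positive temperature and every rotational velocity. When the barrier fixes the boundary values of the field, the effective equations are equivalent to an explicit system for the energy levels alone. For a large ring we solve this system in closed form. The ground state is a ratio of two Fredholm determinants, and the amplitude of the persistent current is given by a quadrature.
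\end{abstract}

\maketitle

\section{Introduction}

A Bose field on a circle is easy to describe as long as nothing distinguishes one point from another. A barrier changes this. The ground state becomes inhomogeneous and, once the particles interact, it can no longer be found separately from the fluctuations around it. If the barrier also rotates, the ring is threaded by a synthetic flux and may carry a persistent current. For contact interactions, Ref.~\cite{Cominotti} has described how the dependence of this current on the flux passes from a sawtooth to a sinusoid as the barrier grows.

Corradini, Flachi, Marmorini, Muratori and Vitagliano \cite{Corradini} proposed a version of the problem in which the barrier is a boundary condition and the interaction is a constraint, enforced by a multiplier $\lambda(x)$. They expanded the one-loop effective action up to the heat-kernel coefficient $a_3$, left out boundary and infrared terms, and integrated the resulting equations numerically. Later work on rotating rings turned to the vacuum energy of quartic models \cite{FlachiEdmonds,Edmonds}. Equations of the same type occur in large-$N$ sigma models, where they have been solved numerically on an interval \cite{BKO}, and where particular solitonic and elliptic solutions are known \cite{NittaYoshii,Gorsky}. The closest work in method is that of Rutkevich and Diehl \cite{RD}, who eliminated the self-consistent potential of the $O(n)$ model with free surfaces in favor of scattering data, a strategy that goes back to Ref.~\cite{DHN}. On the mathematical side, a positive periodic density is known to determine the potential of a thermal state, both for Boltzmann statistics \cite{MP} and at fixed particle number \cite{Sutter}, although these results do not give the potential explicitly. To our knowledge, the untruncated equations of Ref.~\cite{Corradini} have not been solved for any inhomogeneous state.

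Here we work with the untruncated equations and obtain three results. First, we determine which boundary conditions admit a ground state, and we prove that it is unique. Second, for prescribed boundary values of the field, we reduce the effective equations on a ring of any size to the system (\ref{levels}) for the energy levels, from which the profile and the current follow. Third, we solve this system for a large ring. The ground state is given in (\ref{profile}), and the current, with an exponentially small relative error, in (\ref{current}). The temperature, the coupling and the rotational velocity are arbitrary throughout.

\section{The model setup}

The model of Ref.~\cite{Corradini} lives on $0\le x\le L=2\pi R$ and has the Lagrangian density
\beq
\frac i2\left(\Phi^*\dot\Phi-\Phi\dot\Phi^*\right)-\frac1{2m}\left|(\partial_x+im\Omega)\Phi\right|^2-\lambda(x)\left(|\Phi|^2-z^2\right),
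\eeq
where $z>0$ and $\Omega$ is normalized as in that reference. We write $\Phi=e^{-im\Omega x}\phi$, which moves the rotation into a phase $m\Omega L$ in the boundary conditions. From now on we use units with $2m=1$, and $T=1/\beta>0$ is the temperature.

\subsection{Boundary conditions and normal modes}

Let $\underline\phi=(\phi(0),\phi(L))$. Every self-adjoint boundary condition is specified by a subspace $Y\subset\mathbb C^2$ and a Hermitian matrix $\Lambda$ \cite{BK}. To describe a barrier that is controlled from outside, we also allow an offset $d\in\mathbb C^2$ and a source $J\in\mathbb C^2$. The background field then has energy
\beq
\mathcal E(\phi)=\int_0^L|\phi'|^2dx+\underline\phi^\dagger\Lambda\underline\phi-2\Re J^\dagger\underline\phi,\qquad \underline\phi\in d+Y .
\eeq
The fluctuations obey the same conditions with $d=J=0$. These define the operator $H_\lambda=-\partial_x^2+\lambda$, with eigenvalues $E_1\le E_2\le\dots$ and orthonormal modes $f_p$.

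\subsection{One-loop effective action}

After the vacuum energy and $z$ have been renormalized as in Ref.~\cite{Corradini}, the one-loop term is $-\sum_{l\ge1}l^{-1}\Tr e^{-l\beta H_\lambda}$. It converges precisely when $E_1>0$. Instead of expanding the trace, we sum over $l$. For static backgrounds this gives
\beq
\frac\Gamma\beta=\mathcal E(\phi)+\int_0^L\lambda\left(|\phi|^2-z^2\right)dx+T\sum_p\log\left(1-e^{-\beta E_p}\right).
\eeq
Set $n(E)=(e^{\beta E}-1)^{-1}$ and $n_p=n(E_p)$. The effective equations are
\beq
-\phi''+\lambda\phi=0,\qquad \varrho\equiv|\phi|^2+\sum_pn_p|f_p|^2=z^2,\qquad E_1>0,
\label{eff}
\eeq
together with the boundary conditions that follow from varying $\phi$. As in Ref.~\cite{Corradini}, we call a solution a ground state.

\section{The interacting problem on a finite ring}

\subsection{Existence and uniqueness of the ground state}
\label{sec:exist}

The condition $\underline\phi\in d+Y$ consists of zero, one or two linear equations. We call the barrier \emph{admissible} in the following cases:
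\begin{itemize}
\item[(a)] there is no equation;
\item[(b)] there is one, $\alpha_1\phi(0)+\alpha_2\phi(L)=\alpha_0$, and either $|\alpha_0|$, $|\alpha_1|z$, $|\alpha_2|z$ are the sides of a non-degenerate triangle, or one of them vanishes and the other two are equal;
\item[(c)] both boundary values are prescribed and have modulus $z$.
\end{itemize}

A ground state can exist only for an admissible barrier. With two equations this is clear, because all modes vanish at the ends. With one equation, consider the sequences $\mathbf a=(\phi(0),\sqrt{n_1}f_1(0),\dots)$ and $\mathbf b=(\phi(L),\sqrt{n_1}f_1(L),\dots)$. Both have norm $z$, and
\[
\alpha_1\mathbf a+\alpha_2\mathbf b=(\alpha_0,0,0,\dots).
\]
If one side of this triangle vanishes, the other two are equal. If none does, some $f_p(0)$ is non-zero, since the modes span the form domain of $H_\lambda$. Then $\mathbf a$ is not parallel to the right-hand side, and the triangle is non-degenerate.

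For the converse we use convex duality, as is done in density functional theory \cite{Lieb,Sutter}. Let $X$ be the space of real functions $\eta\in H^1(0,L)$ that vanish at any end where $\phi$ is prescribed, and that satisfy $\eta(0)=\eta(L)$ in case (b) with $\alpha_0=0$. For an admissible barrier, $X$ contains $|\phi|^2-z^2$ for every background $\phi$ and $|f|^2$ for every fluctuation $f$. The multiplier is therefore an element of the dual space $X^*$, which allows for delta functions.

The inequality $\||f|^2\|_{H^1}\le C\|f\|_2^{1/2}\|f\|_{H^1}^{3/2}$ shows that any $\lambda\in X^*$ is a form perturbation of relative bound zero. Thus $H_\lambda$ is well defined, $E_p$ grows like $p^2$, and $\|f_p\|_{H^1}=O(p)$. In particular, the series for $\varrho$ converges in $H^1$.

For a one-body density matrix $\gamma\ge0$ of finite trace and kinetic energy, define
\begin{align}
\Sigma(\gamma)&=\Tr\left[(1+\gamma)\log(1+\gamma)-\gamma\log\gamma\right],\qquad
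\mathcal G(\phi,\gamma)=\mathcal E(\phi)+\Tr H_0\gamma-T\Sigma(\gamma),\nonumber\\
\mathcal F(\lambda)&=\inf_{\phi,\gamma}\left\{\mathcal G(\phi,\gamma)+\left\langle\lambda,\,|\phi|^2+\gamma(x,x)-z^2\right\rangle\right\}.
\label{dual}
\end{align}
If $E_1\le0$, filling the lowest level gives $\mathcal F=-\infty$. If $E_1>0$, the Gibbs variational principle shows that the infimum is attained at a single point. There $\gamma=n(H_\lambda)$, $\phi$ solves the first equation in (\ref{eff}), and $\mathcal F=\Gamma/\beta$.

As an infimum of continuous affine functions, $\mathcal F$ is weakly upper semicontinuous. It is finite for a large constant $\lambda$. By admissibility, for every $\eta\in X$ with $\|\eta\|_{H^1}\le\epsilon$ and $\epsilon$ small, there is a linear phase $\chi(x)$ of bounded slope such that
\[
\phi_\eta=\sqrt{z^2+\eta}\;e^{i\chi}
\]
satisfies $\underline\phi_\eta\in d+Y$. Inserting $(\phi_\eta,0)$ in (\ref{dual}) and optimizing over $\eta$ gives
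\beq
\mathcal F(\lambda)\le C-\epsilon\|\lambda\|_{X^*}.
\eeq
Hence $\mathcal F$ attains its maximum, necessarily in the open set $E_1>0$. Along any direction $\xi\in X^*$, first-order perturbation theory gives $\delta E_p=\langle\xi,|f_p|^2\rangle=O(1+E_p)$. The thermal sum may therefore be differentiated term by term, and $\delta\mathcal F=\langle\xi,\varrho-z^2\rangle$. At the maximum, $\varrho=z^2$.

Now take two ground states $(\lambda_i,\phi_i,\gamma_i)$. Each pair $(\phi_i,\gamma_i)$ minimizes $\mathcal G$ under the constraint, so both pairs attain the infimum (\ref{dual}) for $\lambda_1$. They therefore coincide. From $\gamma_1=\gamma_2$ we get $H_{\lambda_1}=H_{\lambda_2}$, so $\lambda_1-\lambda_2$ annihilates $|f|^2$ for every fluctuation $f$. By the background equation it also annihilates $\Re f^*\phi_1$. It then annihilates every $|\phi_1+f|^2-|\phi_1|^2$, and hence $|\phi_\eta|^2-|\phi_{\eta=0}|^2=\eta$. Thus $\lambda_1=\lambda_2$, and we have proved our first result.

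\medskip
\emph{For every $T>0$ and every $\Omega$, equations (\ref{eff}) have a solution if and only if the barrier is admissible. The solution is unique.}
\medskip

An external potential, or a change in the diagonal entries of $\Lambda$, only shifts $\lambda$ and leaves the state unchanged. In particular, a delta-function barrier of any finite strength is screened completely. Its ground state has $\phi=0$, a constant total potential, and plane-wave modes.

\subsection{First integrals}

Differentiating the constraint twice, in the sense of distributions on $(0,L)$, gives
\beq
z^2\lambda=2\sum_pn_pE_p|f_p|^2-P,\qquad P=|\phi'|^2+\sum_pn_p\left(|f_p'|^2+E_p|f_p|^2\right).
\label{trace}
\eeq
The right-hand side is integrable. The mode equation then makes $\phi$ and $f_p$ continuously differentiable, with norms polynomial in $p$, so $\lambda$ is continuous. By iteration, $\lambda$ is smooth on $[0,L]$, apart from possible delta functions at the ends, which we absorb into $\Lambda$. Moreover $P'=\lambda\varrho'=0$, so $P$ is constant.

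Equations (\ref{eff}) describe oscillators confined to a sphere, with $x$ as time. This is an infinite-dimensional Neumann system, and we adapt its classical first integrals \cite{Moser}. Write $[u,f]=uf'-u'f$. For any solution of $-u''+\lambda u=Eu$, set
\beq
Q_u=\frac{[u,\phi][u,\phi^*]}{E}+\sum_pn_p\frac{[u,f_p][u,f_p^*]}{E-E_p}+\varrho u^2 .
\eeq
Since $[u,f_p]'=(E-E_p)uf_p$ and $[u,\phi]'=Eu\phi$, the first two terms together have derivative $u^2\varrho'-(u^2)'\varrho$. Therefore
\beq
Q_u'=2u^2\varrho',
\label{Q}
\eeq
whether or not the constraint holds.

Let $c(x,E)$ and $s(x,E)$ be the solutions with $c=s'=1$ and $c'=s=0$ at $x=0$. We claim that, for any boundary condition,
\beq
\varrho'=0\quad\Longleftrightarrow\quad Q_s(L)=Q_s(0)\ \text{ for all }E .
\label{equiv}
\eeq
One direction is immediate from (\ref{Q}). The other is the completeness of squared solutions. The transformation operator \cite{Levitan} represents $\omega s(x,\omega^2)$ as $\sin\omega x$ plus an integral of $\sin\omega t$ over $0<t<x$ with a bounded kernel. Squaring gives
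\[
2\omega^2s(x,\omega^2)^2=1-\cos2\omega x+\int_0^xN(x,t)\cos2\omega t\,dt
\]
with $N$ bounded. If $\int_0^L s^2\varrho'dx=0$ for all $\omega$, the cosine transform of $\varrho'(t)-\int_t^LN(x,t)\varrho'(x)dx$ is constant. It vanishes by the Riemann--Lebesgue lemma, and the resulting Volterra equation gives $\varrho'=0$.

The right-hand side of (\ref{equiv}) involves only the levels and the boundary data of the fields. This is what allows us to eliminate the dependence on $x$.

\subsection{Effective equations for the levels}

We now turn to case (c), in which the barrier fixes the field:
\beq
\phi(0)=z,\qquad\phi(L)=ze^{i\theta},\qquad\theta=\Xi+m\Omega L .
\label{pin}
\eeq
Here $\Xi$ is the phase difference imposed on $\Phi$, and the modes obey Dirichlet conditions. The map $(\phi(x),\lambda(x))\mapsto(e^{i\theta}\phi^*(L-x),\lambda(L-x))$ preserves the problem. By uniqueness, $\lambda$ is symmetric about $L/2$.

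We use the following facts from Ref.~\cite{PT}. The Dirichlet spectrum is a bijection from symmetric potentials in $L^2(0,L)$ onto strictly increasing sequences of the form
\beq
E_p=(p\pi/L)^2+\bar\lambda+\delta_p,\qquad\sum_p\delta_p^2<\infty .
\label{class}
\eeq
For such a potential, $\Delta(E)\equiv c(L,E)=s'(L,E)$ satisfies $\Delta(E_p)=(-1)^p$, and
\beq
S(E)\equiv s(L,E)=L\prod_{p\ge1}\frac{E_p-E}{(p\pi/L)^2},\qquad w_p\equiv f_p'(0)^2=\frac{(-1)^p}{\partial_ES(E_p)} .
\label{S}
\eeq
The Wronskian relation gives $c'(L,E)=(\Delta^2-1)/S$.

Introduce the Weyl function $M=-\Delta/S$, and set $M_\pm=M\pm1/S$. These functions are $O(|E|^{1/2})$ on the circles $|E|=[(p+\frac12)\pi/L]^2$ for large $p$. Their partial fraction expansions are therefore
\beq
M_\pm(E)=\frac{\pm1-\Delta(0)}{S(0)}+\sum_r\frac{2w_rE}{E_r(E_r-E)},
\label{ML}
\eeq
where $r$ is odd for $M_+$ and even for $M_-$.

The condition $\varrho'(0)=0$ makes $\phi'(0)$ imaginary. Together with (\ref{pin}), this gives
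\beq
\phi(x)=z\left[c(x,0)+i\nu s(x,0)\right],\qquad\nu=\frac{\sin\theta}{S(0)},\qquad\Delta(0)=\cos\theta .
\label{phi}
\eeq
These relations imply $\phi^*\phi'=iz^2\nu$ at both ends. Hence
\[
Q_s(0)=\frac{z^2}E,\qquad Q_s(L)=\frac{z^2(\Delta^2+\nu^2S^2)}E+S^2\sum_p\frac{n_pw_p}{E-E_p}+z^2S^2 .
\]
Equating the two, we obtain
\beq
M_+M_-=-E-\nu^2-\frac E{z^2}\sum_p\frac{n_pw_p}{E-E_p}
=-E-\frac P{z^2}+\sum_p\frac{2v(E_p)w_p}{E_p-E},
\label{loop}
\eeq
where we have used $P=z^2\nu^2+\sum_pn_pw_p$ and defined
\beq
v(E)=\frac{E\,n(E)}{2z^2}.
\eeq
The residues of (\ref{loop}) give
\beq
M_-(E_p)=v(E_p)\quad(p\text{ odd}),\qquad M_+(E_p)=v(E_p)\quad(p\text{ even}).
\label{res}
\eeq
By (\ref{ML}), these are the equations
\beq
\boxed{\;\frac{E_p}{2z^2(e^{\beta E_p}-1)}=\frac{(-1)^p-\cos\theta}{S(0)}+\sum_{r-p\ \mathrm{odd}}\frac{2w_rE_p}{E_r(E_r-E_p)},\qquad p=1,2,\dots\;}
\label{levels}
\eeq
In view of (\ref{S}), they contain no unknowns other than the levels.

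No information has been lost in this reduction. Take any positive increasing solution of (\ref{levels}) of the form (\ref{class}), and let $\lambda$ be the corresponding symmetric potential. Comparing with (\ref{ML}) and using $c'(L,E)=SM_+M_-$, we find
\[
\tfrac12(-1)^{p+1}c'(L,E_p)=v(E_p)+\frac{\cos\theta-\Delta(0)}{S(0)} .
\]
The first Born approximation gives $c'(L,E_p)=(-1)^p\int_0^L\lambda\cos(2\pi px/L)\,dx+o(1)$, which tends to zero, as does $v(E_p)$. Thus $\Delta(0)=\cos\theta$. It follows that (\ref{res}) holds and that the field (\ref{phi}) satisfies (\ref{pin}).

Let $\mathcal R$ be the first member of (\ref{loop}) minus the second. By (\ref{res}) it has no poles, and by (\ref{Q})
\[
\frac{\mathcal R(E)}E=\frac2{z^2}\int_0^L\frac{s(x,E)^2}{S(E)^2}\,\varrho'(x)\,dx .
\]
This function is entire, is bounded on the circles used above, and tends to zero as $E\to-\infty$. It vanishes by Liouville's theorem. Then (\ref{equiv}) gives $\varrho=\varrho(0)=z^2$, which proves our second result.

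\medskip
\emph{For all $L$, $T$, $z$ and $\theta$, the system (\ref{levels}) has exactly one positive increasing solution of the form (\ref{class}). It is the spectrum of the ground state.}
\medskip

The profile follows from the Gelfand--Levitan theorem in determinant form \cite{Levitan,Dyson}. Let $\rho$ be the spectral measure for the expansion in the functions $s(x,E)$, and let $s_b,\rho_b$ refer to a constant potential $b$. Then
\beq
\lambda(x)=b-2\partial_x^2\log{\det}_x(1+K),\qquad K(y,y')=\int s_b(y,E)s_b(y',E)\,d(\rho-\rho_b),
\label{GL}
\eeq
where $\det_x$ is the Fredholm determinant on $(0,x)$. The same formula holds for a Neumann condition at the origin, with $c$ in place of $s$. In the present case $\rho=\sum_pw_p\delta_{E_p}$ and $b=\bar\lambda$. The modes are real, so the whole current is carried by the background:
\beq
j=2\Im\phi^*\phi'=\frac{2z^2\sin\theta}{S(0)}=\frac{2z^2\sin\theta}{L}\prod_{p\ge1}\frac{(p\pi/L)^2}{E_p}.
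\label{j}
\eeq

Several properties can be read off without solving (\ref{levels}). By (\ref{eff}) and (\ref{trace}), $|\phi|$ is largest and $\lambda$ is smallest at the barrier. Both are symmetric, so off-center profiles like those of Ref.~\cite{Corradini} do not occur for prescribed boundary values. For $0<\theta<\pi$ we have $\Im\phi>0$ on $(0,L]$, because $E_1>0$. Therefore $\theta=\int_0^L z^2\nu|\phi|^{-2}dx>\nu L$, and the current lies strictly below the sawtooth:
\[
0<j<2z^2\theta/L .
\]
Finally, the exact solution is periodic in $\Omega$ with period $1/(mR)$, and it leaves no freedom in the boundary values of $\lambda$. The truncated equations of Ref.~\cite{Corradini} have neither property.

\section{Large rings}

We keep the boundary values (\ref{pin}) and let $L$ grow at fixed $T$ and $z$. Below, $C$ and $\epsilon$ are positive constants that may change from line to line but do not depend on $L\ge1$ or on $\theta\in[-\pi,\pi]$.

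The answer will be expressed through two quantities of the homogeneous gas. The inverse correlation length $\kappa>0$ is the unique root of
\beq
\int_{-\infty}^\infty\frac{dq}{2\pi}\,n(\kappa^2+q^2)=z^2,
\label{bulk}
\eeq
and the normalized correlation function is
\beq
g(t)=\frac1{z^2}\int_{-\infty}^\infty\frac{dq}{2\pi}\,n(\kappa^2+q^2)e^{iqt}
=\frac1{z^2}\sum_{l\ge1}\frac{e^{-l\beta\kappa^2-t^2/(4l\beta)}}{\sqrt{4\pi l\beta}} .
\label{g}
\eeq

\subsection{Uniform bounds}

Let $\mathcal K=\int_0^L(|\phi'|^2+\sum_pn_pf_p'^2)\,dx$. Comparison with the trial state $\phi=ze^{i\theta x/L}$, $\gamma=0$ gives $\mathcal K-T\Sigma\le z^2\pi^2/L$. The Gibbs principle for $-\frac12\partial_x^2+T$, together with $\Tr\gamma\le z^2L$, gives $T\Sigma\le\mathcal K/2+CL$. Thus $\mathcal K$ and $\Sigma$ are both $O(L)$. Since $\sum_pn_pE_p\le T\Sigma$ and $PL=\mathcal K+\sum_pn_pE_p$, we conclude that $P\le C$.

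By (\ref{trace}), $\lambda\ge-C$. The heat kernel of $H_\lambda$ at time $t$ is then at most $e^{Ct}$ times the free one, so
\[
\sum_pn_p(E_p+E_p^2)f_p(x)^2\le C\sum_pe^{-\beta E_p/2}f_p(x)^2\le C .
\]
Using this in (\ref{trace}) and in its derivative, with the Cauchy--Schwarz inequality, we obtain
\beq
|\lambda|+|\lambda'|\le C .
\label{apriori}
\eeq

We also need the Combes--Thomas estimate \cite{CT} for bounded potentials. Put $\langle E\rangle=(1+|E|)^{1/2}$. If the distance of $E$ from the spectrum is at least a fixed multiple of $\langle E\rangle^2$, the solution $\psi=s(L-x,E)/S(E)$ satisfies $|\psi|+|\psi'|/\langle E\rangle\le Ce^{-\epsilon\langle E\rangle x}$. At the two ends this gives
\beq
|M(E)|\le C\langle E\rangle,\qquad|S(E)|^{-1}\le Ce^{-\epsilon\langle E\rangle L}.
\label{ct}
\eeq

Now consider
\beq
\Pi(E)=(M_+-v)(M_--v)=(M-v)^2-S^{-2}.
\label{Pi}
\eeq
On the real axis $v$ is strictly decreasing, while $M_\pm$ increase between their poles. Each factor therefore has exactly one zero between consecutive poles and one below its first pole, and these zeros are simple. By (\ref{res}), all of them cancel against poles of the other factor, except the lowest zero of $M_+-v$. Hence $\Pi$ is regular on the real axis and has a single real zero $a_L<E_1$. It is positive for $E<a_L$ and negative for $E>a_L$.

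The wedge $\mathcal W=\{|\arg(E+T)|\le\pi/4\}$ contains no pole of $v$, so $\Pi$ is analytic there. We have
\[
\sum_pv(E_p)w_p\le C\sum_p\frac{w_p}{1+E_p^2}=C\Im M(i)\le C .
\]
By (\ref{loop}), $|M_+M_-+E|\le C$ on $\partial\mathcal W$ and outside $\mathcal W$. Since $v$ decays exponentially in $\mathcal W$, (\ref{ct}) shows that $\Pi+E$ is also bounded on $\partial\mathcal W$. For fixed $L$, it tends to $-P/z^2$ on the arcs $|E|=[(p+\frac12)\pi/L]^2$ inside $\mathcal W$. The maximum principle now gives
\beq
|\Pi(E)+E|\le C\qquad\text{in }\mathcal W .
\label{Pibound}
\eeq

\subsection{Profile of the ground state}

Take any sequence $L\to\infty$, with arbitrary phases $\theta$. By (\ref{apriori}) and (\ref{Pibound}), along a subsequence $\lambda\to\lambda_\infty$ and $\Pi\to\Pi_\infty$ locally uniformly. By the decay of $\psi$, $M$ converges off $[0,\infty)$ to the Weyl function $M_\infty$ of $\lambda_\infty$ on the half-line. Moreover $1/S\to0$ there, so $\Pi_\infty=(M_\infty-v)^2$.

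For $E<0$, the first equality in (\ref{loop}) gives $M_+M_-\le|E|$. Thus $M_\infty^2\le|E|$, and $M_\infty(0^-)=0$. It follows that $\Pi_\infty(0)=v(0)^2>0$, so $a_L$ stays above a positive constant for large $L$. It is bounded by (\ref{Pibound}), and we may assume $a_L\to a>0$.

The limit can now be found as for a one-cut matrix model \cite{BIPZ}. Since $E_1>a_L$, the function $M_\infty$ is analytic off $[a,\infty)$. Put $k=\sqrt{E-a}$ with $\Im k>0$. For real $k$ we have $\Pi_\infty\le0$, so $M_\infty$ has continuous boundary values with $\Re M_\infty=v$. The bounds inside and outside $\mathcal W$ give $M_\infty=ik+O(1/k)$, the sign being fixed by $M_\infty<0$ for $E<0$. The Schwarz formula then yields $M_\infty=\mathcal M_a$, where
\beq
\mathcal M_a(E)=ik+\frac1{\pi i}\int_{-\infty}^\infty\frac{v(a+q^2)}{q-k}\,dq,\qquad
\mathcal M_a(0)=\sqrt a\left[\frac1{z^2}\int_{-\infty}^\infty\frac{dq}{2\pi}\,n(a+q^2)-1\right].
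\label{Ma}
\eeq
The condition $M_\infty(0)=0$ is therefore (\ref{bulk}), and $a=\kappa^2$. The Weyl function determines the potential, so the limit depends neither on the subsequence nor on the phases.

By (\ref{g}), $v(\kappa^2+q^2)=\int_0^\infty(\kappa^2g-g'')\cos qt\,dt$. Inserting this in (\ref{Ma}) and integrating by parts, with $g(0)=1$ and $g'(0)=0$, we find
\beq
M_\infty(E)=ik+\int_0^\infty(\kappa^2g-g'')e^{ikt}dt=E\int_0^\infty g(t)e^{ikt}dt .
\label{Minf}
\eeq
The spectral measure is $d\rho=\pi^{-1}\Im M_\infty\,dE=\frac2\pi k^2W\,dk$, with
\beq
W(\kappa^2+k^2)=\frac{\kappa^2+k^2}{k}\int_0^\infty g(t)\sin kt\,dt .
\label{W}
\eeq
The two forms of (\ref{Minf}) give
\beq
k(W-1)=\int_0^\infty(\kappa^2g-g'')\sin kt\,dt,\qquad
\frac{k^2W}{\kappa^2+k^2}-1=\int_0^\infty g'(t)\cos kt\,dt .
\label{two}
\eeq
With $b=\kappa^2$, the kernel in (\ref{GL}) is $\frac2\pi\int_0^\infty(W-1)\sin ky\sin ky'\,dk$. The first identity in (\ref{two}) turns it into
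\beq
K_D(y,y')=\frac12\int_{|y-y'|}^{y+y'}\left(\kappa^2g(t)-g''(t)\right)dt .
\eeq

It remains to find the field. Since $|\nu|\le\pi/L$, (\ref{phi}) gives $\phi\to\phi_\infty=z\,c(x,0)$, with $c$ computed for $\lambda_\infty$. Because $M_\infty(0)=0$, this is the decaying solution at $E=0$. It is positive, since $E=0$ lies below the spectrum, and its logarithmic derivative is bounded by the Riccati equation.

We use $\phi_\infty$ for a Darboux transformation \cite{Deift}. Let $\psi$ be the decaying solution for $\lambda_\infty$ at energy $E$, with $\psi(0)=1$. The potential $\tilde\lambda=\lambda_\infty-2(\log\phi_\infty)''$ has the decaying solution $\tilde\psi=[\phi_\infty,\psi]/\phi_\infty$, for which $\tilde\psi(0)=M_\infty$ and $\tilde\psi'(0)=-E$. Its Neumann Weyl function is $-\tilde\psi(0)/\tilde\psi'(0)=M_\infty/E$, with spectral measure $d\rho/E$. By the second identity in (\ref{two}), the Neumann version of (\ref{GL}) for $\tilde\lambda$ has the kernel
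\beq
K_N(y,y')=\frac12\left[g'(|y-y'|)+g'(y+y')\right].
\eeq
Subtracting the two reconstruction formulas shows that $\log[\phi_\infty\det_x(1+K_D)/\det_x(1+K_N)]$ is linear in $x$. Its slope is zero, because $\phi_\infty'(0)=K_D(0,0)=K_N(0,0)=0$. This gives our third result.

\medskip
\emph{As $L\to\infty$, the ground state converges, uniformly in $\theta$ and on bounded intervals of $x$, to}
\beq
\boxed{\;\phi_\infty(x)=z\,\frac{\det_x(1+K_N)}{\det_x(1+K_D)},\qquad
\lambda_\infty(x)=\kappa^2-2\,\partial_x^2\log{\det}_x(1+K_D).\;}
\label{profile}
\eeq

As a check, at high temperature $g$ is nearly constant on the scale $1/\kappa$. Setting $g=1$ gives $K_N=0$ and $K_D=\kappa^2\min(y,y')$, so that $\det_x(1+K_D)=\cosh\kappa x$. Then $\phi_\infty=z/\cosh\kappa x$ and $\lambda_\infty=\kappa^2(1-2/\cosh^2\kappa x)$, which is the shape of the soliton of Refs.~\cite{NittaYoshii,Gorsky}.

Formula (\ref{profile}) also generates a half-line solution for every Robin condition with a source. The constraint passes to the limit, because the spectral measures converge and $n(E)$ is bounded and exponentially decaying on their supports. Let $u$ be the decaying solution at $E=-\mu^2$. By (\ref{Q}), $Q_u$ is constant, and it vanishes at infinity. The identity $Q_u/u^2=0$ is precisely the constraint for the transformed fields
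\[
\tilde\phi=\frac{[u,\phi_\infty]}{\mu u},\qquad\tilde f_E=\frac{[u,f_E]}{u\sqrt{E+\mu^2}},\qquad\tilde\lambda=\lambda_\infty-2(\log u)'',
\]
where $f_E$ are the continuum modes of $\lambda_\infty$. The new modes are complete, since $1/u$ is not normalizable \cite{Deift}. With $h=-M_\infty(-\mu^2)$, the fields obey $\tilde f_E'(0)=h\tilde f_E(0)$ and $\tilde\phi'(0)=h\tilde\phi(0)-\mu z$. The Robin coefficient is screened (Sec.~\ref{sec:exist}), so this solves the problem for a source of strength $\mu z$ and any barrier height. For $\mu=0$ the same argument applies with $\tilde\phi=0$.

\subsection{Persistent current}

The current (\ref{j}) is exponentially small in $L$, so local convergence is not enough to determine it. We need a rate. The first formula in (\ref{Ma}) can be written as
\beq
\mathcal M_a=v+ikW_a,\qquad W_a(E)=1-\frac1\pi\int_{-\infty}^\infty\frac{v(a+q^2)-v(E)}{a+q^2-E}\,dq .
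\label{Wa}
\eeq
The function $W_a$ is analytic in $\mathcal W$ and tends to $1$ at infinity. It exceeds $1$ on the real axis, since $v$ is decreasing. For $a=\kappa^2$ it continues the function (\ref{W}).

Choose a narrow wedge $\mathcal V=\{|\arg(E-\kappa^2/2)|\le\delta\}$ on which $\Re W>1/2$, and from now on put $k=\sqrt{E-a_L}$. By (\ref{Pibound}) and local convergence, for large $L$ we can write $\Pi=-k^2U^2$ on $\mathcal V$. Here $U$ is analytic, $U=1+O(1/E)$, and $U\to W$ uniformly. The estimate (\ref{ct}) holds on and outside $\partial\mathcal V$, so (\ref{Pi}) gives
\beq
M=v+ikU+O(e^{-\epsilon L|k|})\qquad\text{on }\partial\mathcal V .
\label{jump}
\eeq

We use the following observation twice. A function that is analytic on both sides of $\partial\mathcal V$ and vanishes at infinity is the Cauchy integral of its jump. If the jump is $O(e^{-\epsilon L|k|})$, the function is $O(e^{-\epsilon L})$ at any fixed distance from $\partial\mathcal V$.

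First take $(M-\mathcal M_{a_L})/(ik)$ outside $\mathcal V$ and $U-W_{a_L}$ inside. The jump is controlled by (\ref{jump}). Since $M(0)=-\cos\theta/S(0)=O(e^{-\epsilon L})$, we get $\mathcal M_{a_L}(0)=O(e^{-\epsilon L})$. The bracket in (\ref{Ma}) has a strictly negative derivative in $a$. Therefore
\beq
a_L=\kappa^2+O(e^{-\epsilon L}),\qquad U(a_L+q^2)=W(\kappa^2+q^2)+O(e^{-\epsilon L}),
\label{rate}
\eeq
uniformly for real $q$.

Next, for $E\in\mathcal V$, set $Z(k)=\Delta+(v-ikU)S$. Then
\[
Z(k)Z(-k)=S^2\left[(M-v)^2-\Pi\right]=1,
\]
and $Z(0)=1$ because $M_+(a_L)=v(a_L)$. Thus $\log Z$ is odd in $k$, and $k^{-1}\log Z$ is analytic in $E$. Define also
\[
B(k)=\frac1{\pi i}\int_{-\infty}^\infty\frac{\log U(a_L+q^2)}{q-k}\,dq,\qquad\Im k>0 .
\]
The rearrangement used in (\ref{Wa}) shows that $(B-\log U)/k$ is analytic in $\mathcal V$. We apply the observation to the function
\[
\frac1k\left[\log\left(-2ike^{ikL}S\right)+B\right]\ \text{ outside }\mathcal V,\qquad
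\frac1k\left[\log Z+ikL+B-\log U\right]\ \text{ inside }\mathcal V,
\]
with the logarithms real for real $E<a_L$. It vanishes at infinity, because for fixed $L$ both $-2ike^{ikL}S$ and $e^{ikL}Z$ tend to $1$ in their respective regions. Its jump is $O(e^{-\epsilon L|k|})$, because (\ref{jump}) gives $Z=-2ikUS\,[1+O(e^{-\epsilon L|k|})]$. Evaluating at $E=0$, we obtain
\[
2\sqrt{a_L}\,e^{-\sqrt{a_L}L}\,S(0)\,e^{B(i\sqrt{a_L})}=1+O(e^{-\epsilon L}).
\]
Combining this with (\ref{j}) and (\ref{rate}), we arrive at
\beq
\boxed{\;j=4\kappa z^2\mathcal A\,e^{-\kappa L}\sin(\Xi+m\Omega L)\left[1+O(e^{-\epsilon L})\right],\qquad
\mathcal A=\exp\left[\frac\kappa\pi\int_{-\infty}^\infty\frac{\log W(\kappa^2+q^2)}{\kappa^2+q^2}\,dq\right],\;}
\label{current}
\eeq
uniformly in $\Xi$ and $\Omega$, with $W$ given by (\ref{W}).

The amplitude $\mathcal A$ depends only on $\beta\kappa^2$ and has simple limits. By (\ref{g}), $-g'(t)dt$ is a probability measure on $t>0$. Hence (\ref{two}) gives $1<W\le2(1+\kappa^2/k^2)$, and limits may be taken under the integral after rescaling $q$ by $\kappa$. As $T\to0$ at fixed $z$, we have $\beta\kappa^2\to0$ and $g(t/\kappa)\to e^{-|t|}$, so $W\to1$ and $\mathcal A\to1$. As $T\to\infty$, $g$ becomes a Gaussian much wider than $1/\kappa$, so $W\to1+\kappa^2/k^2$ and $\mathcal A\to4$.

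The low-temperature limit also shows why a derivative expansion cannot reach these results. For small $\beta\kappa^2$, the left-hand side of (\ref{bulk}) is
\[
\frac T{2\kappa}+\frac{\zeta(1/2)}{\sqrt{4\pi\beta}}+\dots
\]
The first term dominates and fixes $\kappa\simeq T/(2z^2)$. It is not analytic in the bulk value $\lambda=\kappa^2$, so it is absent at every order of the local heat-kernel expansion.

\section{Conclusions}

We have analyzed the one-loop equations for constrained bosons on a rotating ring without truncating the effective action. A ground state exists exactly for the barriers (a)--(c), and it is unique. When the barrier fixes the boundary values of the field, the problem is equivalent to the system (\ref{levels}) for the energy levels. On a large ring the solution is explicit: both the profile (\ref{profile}) and the current (\ref{current}) are determined by the correlation function of the homogeneous gas.

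These statements concern static solutions of the one-loop equations, and we have not estimated fluctuations of the multiplier. At finite $L$, the system (\ref{levels}) remains infinite, and we have not solved it in closed form. For Robin conditions we have constructed half-line solutions, but we have not proved that the finite-ring states converge to them. For a tunneling barrier, with an off-diagonal entry in $\Lambda$, existence, uniqueness and the reduction (\ref{equiv}) all hold, while an explicit profile remains to be found.

\end{document}
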